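\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\Omc}{\RR^N\setminus\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\Dt}{\mathbb D_t^\alpha}

\begin{document}

\title[Exterior approximate controllability]{A direct proof of the exterior
approximate controllability of space-time fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RR^N$ be bounded and open, $0<\alpha\le1$ and $0<s<1$.
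Warma proved that the equation $\Dt u+(-\Delta)^su=0$ in $(0,T)\times\Omega$
is approximately controllable by smooth exterior data supported in any
non-empty open set $\cO\subset\Omc$. We give a short proof that does not use
the adjoint system. For a control $a(t)h(x)$ and zero initial datum, the final
state equals $MKh$. Here $M$ is a diagonal operator with positive entries, and
$K$ is an integral operator whose range is dense by one differential identity
and the Stone--Weierstrass theorem. The proof shows in addition that the time
profile $a\ge0$, $a\not\equiv0$, may be prescribed, and that $\partial\Omega$
needs no regularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^N$, $N\ge1$, be a bounded open set, and let $\cO$ be a
non-empty open set of $\RR^N$ that does not meet $\Omega$. This note is
concerned with the control system
\begin{equation}\label{main-eq}
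\begin{cases}
\Dt u+(-\Delta)^su=0&\text{in }(0,T)\times\Omega,\\
u=g\chi_{(0,T)\times\cO}&\text{in }(0,T)\times(\Omc),\\
u(0,\cdot)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
in which $T>0$, $\Dt$ is the Caputo derivative of order $0<\alpha\le1$, and
$(-\Delta)^s$ is the fractional Laplacian of order $0<s<1$. The system is
called approximately controllable if, for each $u_0\in L^2(\Omega)$, the states
$u(T,\cdot)$ obtained by varying the control $g$ are dense in $L^2(\Omega)$.

Warma \cite{Wa} established this property for Lipschitz domains and
$g\in\cD((0,T)\times\cO)$. He reduces it by duality to unique continuation for
a backward Riemann--Liouville problem. Analytic continuation in time, a Laplace
transform and a residue computation then reduce the question to eigenfunctions.
These are treated with the theorem of Ghosh, Salo and Uhlmann
\cite[Theorem 1.2]{GSU}, by which $v$ and $(-\Delta)^sv$ cannot both vanish on a
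non-empty open set unless $v=0$. That theorem goes back to Riesz \cite{Ri}, and
is proved in \cite{GSU} with Carleman estimates for the Caffarelli--Silvestre
extension.

Two shortcuts can be found in the literature. First, the theorem of \cite{GSU}
can be applied to the adjoint state at each fixed time. R\"uland and Salo
\cite{RS} obtained space-time Runge approximation in this way for $\alpha=1$,
and Li \cite{Li} carried the duality argument over to Caputo derivatives.
Second, unique continuation results of this kind have elementary proofs. Krylov
\cite{Kr} proved a density theorem for Riesz potentials by applying the
Laplacian repeatedly to the kernel. Ilmavirta and M\"onkk\"onen \cite{IM}
showed that the derivatives of a Riesz kernel generate its products with all
polynomials in $y/|y|^2$, and concluded by polynomial approximation. Berger and
Schilling \cite{BS} recently gave an elementary proof for $(-\Delta)^s$ based on
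the Stone--Weierstrass theorem; see also Grube \cite{Gr}. The shortest proof
that we can assemble from these works combines the two shortcuts. It still has
to solve the backward problem, whose solutions are singular at $t=T$ when
$\alpha<1$, and to justify a fractional integration by parts against them.

We remove this part of the argument. Inside $\Omega$, an exterior datum $g$
acts as the source
\[
Kg(t,y)=C_{N,s}\int_{\cO}\frac{g(t,x)}{|x-y|^{N+2s}}\,dx .
\]
For $g(t,x)=a(t)h(x)$ and $u_0=0$, the final state is therefore $MKh$, where $M$
is bounded and diagonal in the Dirichlet eigenbasis. If $a\ge0$ and
$a\not\equiv0$, the entries of $M$ are positive. Both $M$ and $K$ then have dense
range, and this is the whole proof. There is no adjoint system, nonlocal Green
formula, harmonic lifting of the control, or analytic continuation. We use no
result of \cite{Wa} and cite no unique continuation theorem. Besides standard
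functional analysis, we need only the classical fact that $E_\alpha(-x)$ is
non-negative and decreasing.

What we contribute is this reduction, not its ingredients. The density of the
range of $K$ is known, and our proof of it follows the strategy of
\cite{IM,BS}, with the Laplacian used as in \cite{Kr}. We include it in full,
since the identity \eqref{key} makes it a few lines long. Subtracting the
exterior datum is standard (see \cite{RS}), as are eigenfunction expansions
(see \cite{SY}). Diagonal operators such as $M$ are familiar from inverse
source problems with final data (see \cite{JR}).

Section \ref{sec-main} contains the statements. In Section \ref{sec-pre} we
treat the scalar equation and the operator $K$. We solve \eqref{main-eq} in
Section \ref{sec-wp} and prove the theorems in Section \ref{sec-proof}.

\section{The main results}\label{sec-main}

All functions are real valued, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to
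$L^2(\Omega)$, and elements of $\cD(\cO)=C_c^\infty(\cO)$ and
$\cD((0,T)\times\cO)$ are extended by zero. The derivative $\Dt$, the spaces and
the form $\cF$ of $(-\Delta)^s$ are recalled in Section \ref{sec-pre}.

\begin{definition}\label{def-sol}
Given $u_0\in L^2(\Omega)$ and $g\in\cD((0,T)\times\cO)$, we call $u$ a strong
solution of \eqref{main-eq} when it meets the following requirements.
\begin{itemize}
\item Regularity: $u\in C([0,T];L^2(\Omega))$,
$\Dt u\in C((0,T];W^{-s,2}(\bOm))$, and $u(t)\in W^{s,2}(\RR^N)$ for a.e.\ $t$.
\item Equation: $\langle\Dt u(t),v\rangle+\cF(u(t),v)=0$ for all
$v\in W_0^{s,2}(\bOm)$ and a.e.\ $t$.
\item Data: $u(0)=u_0$ in $\Omega$, and $u=g$ in $(0,T)\times(\Omc)$.
\end{itemize}
\end{definition}

This is the notion used in \cite{Wa}, written with test functions that vanish
outside $\Omega$ because the equation is imposed only in $\Omega$. Proposition
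\ref{prop-wp} shows that there is exactly one such solution.

Our first statement concerns the nonlocal normal derivative
\[
\mathcal N_sv(x)=C_{N,s}\int_\Omega\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,dy,
\qquad x\in\RR^N\setminus\bOm .
\]
It applies in particular to solutions of the adjoint system and to Dirichlet
eigenfunctions, so it contains \cite[Theorems 2.5 and 3.10]{Wa}. No equation
has to be assumed.

\begin{theorem}\label{theo-ucp}
Let $v$ be measurable on $(0,T)\times\RR^N$, with $v=0$ in $(0,T)\times(\Omc)$
and $v(t,\cdot)\in L^1(\Omega)$ for a.e.\ $t$. If $\mathcal N_sv$ vanishes a.e.\
in $(0,T)\times\cO$, then $v=0$ a.e.
\end{theorem}

The second statement is the controllability theorem \cite[Theorem 2.6]{Wa},
with a prescribed time profile.

\begin{theorem}\label{theo-control}
Let $T>0$, and fix $a\in\cD((0,T))$ with $a\ge0$ and $a\not\equiv0$. For all
$u_0,u_1\in L^2(\Omega)$ and $\varepsilon>0$ there is $h\in\cD(\cO)$ such that
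the strong solution of \eqref{main-eq} with $g(t,x)=a(t)h(x)$ satisfies
$\|u(T,\cdot)-u_1\|\le\varepsilon$. In particular, for every
$u_0\in L^2(\Omega)$,
\[
\overline{\big\{u(T,\cdot):\ g\in\cD((0,T)\times\cO)\big\}}^{\,L^2(\Omega)}
=L^2(\Omega).
\]
\end{theorem}

\section{Preliminary results}\label{sec-pre}

\subsection{The Caputo derivative and the Mittag-Leffler function}

For $\beta>0$ put $k_\beta(t)=t^{\beta-1}/\Gamma(\beta)$, and let $k_0$ be the
Dirac mass at $0$. With $*$ denoting convolution on $(0,t)$, we have
$k_\beta*k_\gamma=k_{\beta+\gamma}$ and $k_1=1$. The Caputo derivative is
\[
\Dt y=\frac{d}{dt}\Big(k_{1-\alpha}*\big(y-y(0)\big)\Big).
\]
For $y,\phi\in C([0,T])$, the equation $\Dt y=\phi$ on $(0,T]$ thus means
$k_{1-\alpha}*(y-y(0))=k_1*\phi$. Convolution with $k_\alpha$ in one direction,
and with $k_{1-\alpha}$ in the other, shows that
\begin{equation}\label{equiv}
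\Dt y=\phi\quad\Longleftrightarrow\quad y=y(0)+k_\alpha*\phi .
\end{equation}

Let $E_\alpha(z)=\sum_{j\ge0}z^j/\Gamma(\alpha j+1)$. By Pollard's theorem
\cite{Po}, $(-1)^j\frac{d^j}{dx^j}E_\alpha(-x)\ge0$ for $x\ge0$, $j\ge0$ and
$0<\alpha\le1$. We use only $j=0,1$. Since $E_\alpha$ is entire and not
constant, it follows that for $\lambda>0$ the function
\[
e_\lambda(t):=E_\alpha(-\lambda t^\alpha)
=\sum_{j\ge0}(-\lambda)^jk_{\alpha j+1}(t)
\]
is strictly decreasing on $[0,\infty)$, with values in $[0,1]$. Termwise
integration gives
\begin{equation}\label{relax}
e_\lambda+\lambda\,k_\alpha*e_\lambda=1 .
\end{equation}
By monotonicity, $(k_\alpha*e_\lambda)(t)\ge e_\lambda(t)k_{\alpha+1}(t)$.
Hence
\begin{equation}\label{bound}
0\le\lambda e_\lambda(t)\le\Gamma(1+\alpha)\,t^{-\alpha},\qquad t>0.
\end{equation}

\begin{lemma}\label{lem-scalar}
Let $\lambda>0$, $c\in\RR$, and $f\in C^1([0,T])$ with $f(0)=0$. The problem
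$\Dt y+\lambda y=f$, $y(0)=c$, has exactly one solution in $C([0,T])$, namely
\[
y=c\,e_\lambda+\lambda^{-1}(1-e_\lambda)*f'.
\]
\end{lemma}

\begin{proof}
By \eqref{equiv}, the problem reads $y+\lambda k_\alpha*y=c+k_\alpha*f$. By
\eqref{relax}, the stated function is $c\,e_\lambda+k_\alpha*e_\lambda*f'$, and
it satisfies $y+\lambda k_\alpha*y=c+k_\alpha*1*f'=c+k_\alpha*f$. The difference
$z$ of two solutions obeys $z=-\lambda k_\alpha*z$, hence
$z=(-\lambda)^jk_{\alpha j}*z$ for all $j\ge1$. So
$|z|\le\lambda^jk_{\alpha j+1}(T)\max|z|$, which tends to $0$ as $j\to\infty$.
\end{proof}

\subsection{The fractional Laplacian and the exterior source}

Let $C_{N,s}>0$ be the normalizing constant of $(-\Delta)^s$, and set
\[
\cF(u,v)=\frac{C_{N,s}}2\int_{\RR^N}\int_{\RR^N}
\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy .
\]
The space $W^{s,2}(\RR^N)$ consists of the $u\in L^2(\RR^N)$ with
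$\cF(u,u)<\infty$. Those that vanish a.e.\ outside $\Omega$ form the subspace
$W_0^{s,2}(\bOm)$, whose dual is $W^{-s,2}(\bOm)$. The space $W_0^{s,2}(\bOm)$
is dense in $L^2(\Omega)$ and embeds compactly in it (apply
\cite[Theorem 7.1]{NPV} on a ball containing $\Omega$). Moreover, $\cF(v,v)>0$
for each of its non-zero elements. The selfadjoint operator $A$ on
$L^2(\Omega)$ associated with $\cF$ on $W_0^{s,2}(\bOm)$ therefore has an
orthonormal basis of eigenfunctions $\varphi_n$, with eigenvalues
$0<\lambda_1\le\lambda_2\le\cdots$.

Being open, $\cO$ does not meet $\bOm$. For $h\in\cD(\cO)$ the formula
\[
Kh(y)=C_{N,s}\int_\cO\frac{h(x)}{|x-y|^{N+2s}}\,dx,\qquad y\in\Omega,
\]
thus defines a bounded function. If $v\in W_0^{s,2}(\bOm)$, then $hv=0$ a.e.,
and the numerator in $\cF(h,v)$ equals $-h(x)v(y)-h(y)v(x)$. Consequently
\begin{equation}\label{source}
\cF(h,v)=-(Kh,v).
\end{equation}

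\subsection{Unique continuation and density}

\begin{lemma}\label{lem-ucp}
Let $p=N+2s$ and $f\in L^1(\Omega)$. If $\int_\Omega f(y)|x-y|^{-p}\,dy=0$ for
all $x\in\cO$, then $f=0$. As a consequence, $K(\cD(\cO))$ is dense in
$L^2(\Omega)$.
\end{lemma}

\begin{proof}
After a translation, $0\in\cO$. For $q\ge p$ and $x\ne y$ we have
\[
\partial_{x_j}|x-y|^{-q}=q\,(y_j-x_j)|x-y|^{-q-2},\qquad
\Delta_x|x-y|^{-q}=q(q+2-N)|x-y|^{-q-2},
\]
and $q+2-N>0$. Therefore
\begin{equation}\label{key}
\frac{y_j}{|x-y|^{q+2}}
=\Big(\frac1q\,\partial_{x_j}+\frac{x_j}{q(q+2-N)}\,\Delta_x\Big)
\frac1{|x-y|^{q}} .
\end{equation}
These kernels are smooth for $x\in\cO$ and $y$ in the compact set $\bOm$, so we
may differentiate under the integral sign. By \eqref{key}, if
$\psi\in L^1(\Omega)$ and $\int_\Omega\psi(y)|x-y|^{-q}\,dy$ vanishes on $\cO$,
then so does $\int_\Omega y_j\psi(y)|x-y|^{-q-2}\,dy$. By induction,
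$\int_\Omega y^\beta f(y)|x-y|^{-p-2|\beta|}\,dy$ vanishes on $\cO$ for every
multi-index $\beta$. At $x=0$ this says that
\[
\int_\Omega\Big(\frac{y}{|y|^2}\Big)^{\beta}\,\frac{f(y)}{|y|^{p}}\,dy=0
\qquad\text{for all }\beta .
\]
The map $y\mapsto y/|y|^2$ is continuous and injective on $\bOm$. By the
Stone--Weierstrass theorem, the polynomials in its components are dense in
$C(\bOm)$. The integrable function $|y|^{-p}f$ thus annihilates $C(\bOm)$, and
$f=0$.

Now let $f\in L^2(\Omega)$ be orthogonal to $K(\cD(\cO))$. By Fubini's theorem,
the continuous function $x\mapsto\int_\Omega f(y)|x-y|^{-p}\,dy$ on $\cO$
annihilates $\cD(\cO)$. So it vanishes, and $f=0$ by the first part.
\end{proof}

\section{Well-posedness and representation of solutions}\label{sec-wp}

Define $S(t)\psi=\sum_ne_{\lambda_n}(t)(\psi,\varphi_n)\varphi_n$ for
$\psi\in L^2(\Omega)$. The bounds $0\le e_\lambda\le1$ and \eqref{bound},
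together with dominated convergence, show that $S(t)$ is a strongly continuous
family of contractions for $t\ge0$. They also show that $AS(t)$ is strongly
continuous for $t>0$, with norm at most $\Gamma(1+\alpha)t^{-\alpha}$.

\begin{proposition}\label{prop-wp}
For $u_0\in L^2(\Omega)$ and $g\in\cD((0,T)\times\cO)$, the system
\eqref{main-eq} has exactly one strong solution. Its restriction to $\Omega$ is
\begin{equation}\label{rep}
w(t)=S(t)u_0+A^{-1}\int_0^t\big(I-S(t-\tau)\big)K\partial_\tau g(\tau)\,d\tau ,
\end{equation}
and both $Aw$ and $\Dt w$ belong to $C((0,T];L^2(\Omega))$.
\end{proposition}

\begin{proof}
\textbf{Step 1: existence.} The function $f(t)=Kg(t)$ belongs to
$C^1([0,T];L^2(\Omega))$, and $f(0)=0$. Define $w$ by \eqref{rep}. By the
properties of $S$, we have $w\in C([0,T];L^2(\Omega))$, $w(0)=u_0$ and
$Aw\in C((0,T];L^2(\Omega))$. By Lemma \ref{lem-scalar}, the coefficients
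$w_n=(w,\varphi_n)$ solve $\Dt w_n+\lambda_nw_n=(f,\varphi_n)$. Hence, for
$0<t_1<t_2\le T$,
\[
\Big[k_{1-\alpha}*(w-u_0)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}(f-Aw)\,dt,
\]
because the two sides are elements of $L^2(\Omega)$ with the same coefficients.
Thus $\Dt w=Kg-Aw$ lies in $C((0,T];L^2(\Omega))$. Extend $w$ by zero and put
$u=w+g$. For $t>0$ we have $w(t)\in D(A)\subset W_0^{s,2}(\bOm)$, and
\eqref{source} gives
\[
\cF(u(t),v)=(Aw(t)-Kg(t),v)=-(\Dt w(t),v),\qquad v\in W_0^{s,2}(\bOm).
\]
Since $u=w$ in $\Omega$ and $u=g$ outside, $u$ is a strong solution.

\textbf{Step 2: uniqueness.} The difference $z$ of two strong solutions lies in
$W_0^{s,2}(\bOm)$ for a.e.\ $t$. Testing with $\varphi_n$ shows that the
continuous function $z_n=(z,\varphi_n)$ solves $\Dt z_n+\lambda_nz_n=0$,
$z_n(0)=0$. By Lemma \ref{lem-scalar}, $z_n=0$ for every $n$.
\end{proof}

\section{Proofs of the main results}\label{sec-proof}

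\begin{proof}[\bf Proof of Theorem \ref{theo-ucp}]
Since $v$ vanishes outside $\Omega$, for a.e.\ $t$ we have
\[
\mathcal N_sv(t,x)=-C_{N,s}\int_\Omega v(t,y)|x-y|^{-N-2s}\,dy,\qquad x\in\cO .
\]
For a.e.\ $t$ this continuous function of $x$ vanishes on $\cO$, and then
$v(t,\cdot)=0$ by Lemma \ref{lem-ucp}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-control}]
For $g(t,x)=a(t)h(x)$, formula \eqref{rep} reads
\begin{equation}\label{factor}
u(T,\cdot)=S(T)u_0+MKh,\qquad
M:=A^{-1}\int_0^T\big(I-S(T-\tau)\big)a'(\tau)\,d\tau .
\end{equation}
The operator $M$ is bounded on $L^2(\Omega)$, and $M\varphi_n=m_n\varphi_n$ with
\[
m_n=\frac1{\lambda_n}\int_0^T\big(1-e_{\lambda_n}(T-\tau)\big)a'(\tau)\,d\tau
=-\frac1{\lambda_n}\int_0^Te_{\lambda_n}'(T-\tau)\,a(\tau)\,d\tau .
\]
Here $m_n>0$, because $e_{\lambda_n}$ is strictly decreasing, $a\ge0$, and $a>0$
on some interval. The range of $M$ therefore contains every $\varphi_n$ and is
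dense. Choose $\psi\in L^2(\Omega)$ with
$\|S(T)u_0+M\psi-u_1\|\le\varepsilon/2$. By Lemma \ref{lem-ucp}, there is
$h\in\cD(\cO)$ with $\|M(Kh-\psi)\|\le\varepsilon/2$. Then \eqref{factor} yields
$\|u(T,\cdot)-u_1\|\le\varepsilon$.
\end{proof}

\begin{remark}
By \eqref{factor}, a profile $a\in\cD((0,T))$ of arbitrary sign gives
approximate controllability exactly when $m_n\ne0$ for all $n$. Indeed, the
proof above uses nothing else, whereas if $m_n=0$ the control has no effect on
$(u(T,\cdot),\varphi_n)$.
\end{remark}

\end{document}
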